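\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Gr}{\mathbf{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On sets with small doubling and small Fourier coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Shkredov proved that a sparse subset of a finite abelian group whose Fourier coefficients are small in terms of its difference set must be dense on a translate of a large Bohr set.
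We give a short proof of this theorem, based on the Parseval identity and averaging.
It needs neither higher energies nor Chang's lemma, and it produces a Bohr set of smaller dimension.
}

\section{Introduction}

Consider a non--empty subset $A$ of a finite abelian group $\Gr$, and write $|A|=\delta|\Gr|$ and $|A-A|=K|A|$.
We are interested in the largest non--trivial Fourier coefficient
\[
    \M(A):=\max_{\chi\neq\chi_0}|\FF{A}(\chi)|\,,
    \qquad
    \FF{A}(\chi)=\sum_{a\in A}\overline{\chi(a)}\,,
\]
where $\chi$ runs over the characters of $\Gr$ and $\chi_0$ is the principal one.
The Cauchy--Schwarz inequality and the Parseval identity give $\M^2(A)\ge(1-K\delta)|A|^2/K$.
Much more is true for very sparse sets: Green and Ruzsa \cite{GR} showed that $\M(A)=(1-o(1))|A|$ if $K$ is fixed and $\delta\to0$.
The range in which $\delta$ is a negative power of $K$ was studied in \cite{LS}, \cite{Sh_unc} and \cite{Sh}.

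The main theorem of \cite{Sh} says that if $100K^2\delta\le1$ and $\M^2(A)\le M|A|^2/K$, where $1\le M\le K$, then every $B\subseteq A$ with $|B|\gg|A|$ has density at least $1/(8M)$ on a translate of a regular Bohr set $\B_*$ such that
\begin{equation}\label{f:old}
    d:=\dim(\B_*)\ll M^2\left(\log(\delta^{-1}K)+\log^2M\right),
    \quad
    |\B_*|\gg|\Gr|\,e^{-O(d\log(Md))}\,.
\end{equation}
Our aim is to give a simple proof of this result, in the following stronger form (for the definitions see Sections \ref{sec:def} and \ref{sec:general}).

\begin{theorem}\label{t:main}
Suppose that a subset $A$ of a finite abelian group $\Gr$ satisfies $|A|=\delta|\Gr|>0$, $|A-A|=K|A|$ and
\[
    100K^2\delta\le1\,,
\]
and let $M\ge1$.
Then either $\M^2(A)>M|A|^2/K$, or for every $B\subseteq A$ with $|B|=\omega|A|>0$ one can find a regular Bohr set $\B_*$ and $z\in\Gr$ with
\begin{equation}\label{f:density}
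    |B\cap(\B_*+z)|\ge\frac{7\omega}{8M}\,|\B_*|\,,
\end{equation}
\begin{equation}\label{f:dim_size}
    d:=\dim(\B_*)\ll\sqrt{M/\omega}\cdot\log(\delta^{-1}K)\,,
    \qquad
    |\B_*|\ge(100\pi d)^{-d}\,|\Gr|\,.
\end{equation}
\end{theorem}

Several comments are in order.
First, for $|B|\ge|A|/7$ inequality \eqref{f:density} gives the density $1/(8M)$ stated in \cite[Theorem 1]{Sh}.
For smaller $B$ the density has to be allowed to depend on $\omega$: Example \ref{exm:omega} shows that the bound $1/(8M)$ can fail when $\omega<1/8$.
The factor $\omega$ is also present in the original argument, see the proof of \cite[Proposition 18]{Sh}.
Second, for $\omega\gg1$ the bounds \eqref{f:dim_size} imply \eqref{f:old}, with $\sqrt M$ in place of $M^2$ and without the term $\log^2M$.

Third, let us compare the two proofs.
In \cite{Sh} the higher energies of $B$ are bounded from below by means of the generalized triangle inequality of \cite{SS}. One then finds two consecutive energies with a large ratio and applies a local version of Chang's lemma \cite{Chang} to the function $x\mapsto|B\cap(B+x)|^k$.
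We use none of these steps.
We pick a single intersection $X=A\cap(A+x)$ with $|X|\gg|A|/K$ and $|X-A|\ll M|A|$ (Lemma \ref{l:X}).
Expanding a power of one convolution, we find a product of few factors $2+\Re c\chi$ that gives $B$ a large share of its mass (Lemma \ref{l:Riesz}).
Such a product is almost constant on the translates of a Bohr set, and the theorem follows.
Apart from the basic Fourier identities, the proof quotes only two textbook facts (Lemma \ref{l:Bohr}), which serve to choose a regular radius and to read off the size of $\B_*$.

Finally, we indicate where the ideas come from.
Estimate \eqref{f:energy} below rests on the Katz--Koester inclusion \cite{KK} and goes back to Lev and Shkredov \cite{LS}. It is also used in \cite{Sh_unc}, \cite{Sh}, and it is the starting point that we share with the original proof.
Passing to one well--chosen intersection $A\cap(A+x)$ is a device familiar from \cite{KK} and \cite{Schoen}.
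Riesz products over arbitrary, not necessarily dissociated, characters were used by Lee \cite{Lee} to reprove the spectral lemma of Bloom \cite{Bloom}.
Lemma \ref{l:Riesz} is a relative of Lee's approximation theorem. Since we have just one test function, his entropy maximization can be replaced by the pigeonhole principle.
The Fourier coefficients of a convolution are treated as a probability distribution in \cite{CLS}, and the near--constancy of Riesz products on Bohr sets is exploited in \cite{Sanders}.

The sets that motivate the higher energies in \cite[Example 2]{Sh} also suggest why one intersection should be enough.

\begin{example}
Take a subspace $H\le\F_2^n$ and a large set $\Lambda$ that is linearly independent modulo $H$. For $A=H+\Lambda$ we have $K\sim|\Lambda|/2$.
The higher energies of $A$ detect $H$ through the rare differences $x\in H$, for which $A\cap(A+x)=A$.
But every other $x\in A-A$ detects $H$ too: the set $X=A\cap(A+x)$ consists of two cosets of $H$, so $|X|\sim|A|/K$ and $|X-A|\le2|A|$.
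\end{example}

\section{Definitions and notation}
\label{sec:def}

Throughout, $N=|\Gr|$, the group of characters is $\FF{\Gr}$, and sets are identified with their indicator functions.
For $f,g:\Gr\to\mathbb{C}$ put $\FF{f}(\chi)=\sum_xf(x)\overline{\chi(x)}$ and $(f*g)(x)=\sum_yf(y)g(x-y)$.
Then $\FF{f*g}=\FF{f}\,\FF{g}$, and the inversion formula and the Parseval identity read
\begin{equation}\label{f:Fourier}
    f(x)=\frac1N\sum_\chi\FF{f}(\chi)\chi(x)\,,
    \qquad
    \sum_xf(x)\overline{g(x)}=\frac1N\sum_\chi\FF{f}(\chi)\overline{\FF{g}(\chi)}\,.
\end{equation}

Write $A_x=A\cap(A+x)$.
The function $x\mapsto|A_x|$ is supported on $A-A$, its sum is $|A|^2$, and its Fourier transform is $|\FF{A}|^2$.
If $u\in A_x$ and $a\in A$, then both $u-a$ and $(u-x)-a$ lie in $A-A$. This gives the Katz--Koester inclusion
\begin{equation}\label{f:KK}
    A_x-A\subseteq(A-A)_x\,.
\end{equation}

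By a {\it Riesz product of degree $k\ge0$} we understand a function
\[
    R(x)=\prod_{j=1}^k\big(2+\Re c_j\chi_j(x)\big)\,,
    \qquad
    \chi_j\in\FF{\Gr}\,,\quad c_j\in\mathbb{C}\,,\quad|c_j|=1\,.
\]
The characters are arbitrary and may repeat, and the empty product equals $1$.
The constant $2$, in place of the customary $1$, makes every factor at least $1$.
A translate of $R$ is again a Riesz product of degree $k$, because translation only changes the numbers $c_j$.

Logarithms are natural, and the constants implied by $\ll$ in our results are absolute.

\section{The model case}
\label{sec:model}

We begin with two lemmas that hold in every finite abelian group.
They settle the case $\Gr=\F_2^n$ at once, and Section \ref{sec:general} adds the one step needed for other groups.

\begin{lemma}\label{l:X}
Let $|A|=\delta N>0$, $|A-A|=K|A|$, $\M^2(A)\le M|A|^2/K$ and $\zeta\in(0,1)$.
Then some set $X\subseteq A$ satisfies
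\[
    |X|\ge\frac{\zeta|A|}{K}
    \qquad\mbox{and}\qquad
    |X-A|\le\frac{M+K^2\delta}{1-\zeta}\,|A|\,.
\]
\end{lemma}
\begin{proof}
Put $D=A-A$.
We use \eqref{f:KK} and the Parseval identity, and separate the principal character:
\begin{equation}\label{f:energy}
\begin{split}
    \sum_x|A_x||A_x-A|
    &\le\sum_x|A_x||D_x|
    =\frac1N\sum_\chi|\FF{A}(\chi)|^2|\FF{D}(\chi)|^2\\
    &\le\frac{|A|^2|D|^2}{N}+\M^2(A)|D|
    \le(K^2\delta+M)|A|^3\,.
\end{split}
\end{equation}
Let $P=\{x:|A_x|\ge\zeta|A|/K\}$.
The elements of $D\setminus P$ contribute at most $\zeta|A|^2$ to $\sum_x|A_x|=|A|^2$, so $\sum_{x\in P}|A_x|\ge(1-\zeta)|A|^2$.
In view of \eqref{f:energy}, we can take $X=A_x$ for the $x\in P$ that minimizes $|A_x-A|$.
\end{proof}

The second lemma turns a small sumset with $X$ into a correlation with a Riesz product.

\begin{lemma}\label{l:Riesz}
Let $B,X\subseteq\Gr$ be non--empty, $|X-B|\le L|B|$ and $\zeta\in(0,1)$.
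Let $m$ be a positive integer with $m\ge3\zeta^{-1}\sqrt L\log(N/|X|)$.
Then there is a Riesz product $R$ of degree less than $m$ such that
\begin{equation}\label{f:Riesz}
    \sum_{b\in B}R(b)\ge\frac{1-\zeta}{L}\sum_{x\in\Gr}R(x)\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $S=X-B$ and $f=|B|^{-1}(B*S)$, so that $f\ge0$ everywhere and $f=1$ on $X$.
Let $W=N^{-1}\sum_\chi|\FF{f}(\chi)|$.
By \eqref{f:Fourier} and the Cauchy--Schwarz inequality,
\[
    1\le W=\frac{1}{N|B|}\sum_\chi|\FF{B}(\chi)||\FF{S}(\chi)|\le\frac{\sqrt{|B||S|}}{|B|}\le\sqrt L\,.
\]
Write $\FF{f}(\chi)=c_\chi|\FF{f}(\chi)|$ with $|c_\chi|=1$.
Since $f$ is real, the inversion formula gives
\[
    F:=2+\frac fW=\sum_\chi\frac{|\FF{f}(\chi)|}{NW}\,\big(2+\Re c_\chi\chi\big)\,.
\]
Multiplying out, we see that {\it $F^k$ is a convex combination of Riesz products of degree $k$.}

Consider the sums $\sigma_k=\sum_xF^k(x)>0$.
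We have $\sigma_0=N$ and $\sigma_m\ge|X|(2+1/W)^m$.
Hence for some $0\le k<m$
\[
    \frac{\sigma_{k+1}}{\sigma_k}
    \ge\Big(2+\frac1W\Big)\Big(\frac{|X|}{N}\Big)^{1/m}
    \ge2+\frac1W-\frac{3\log(N/|X|)}{m}
    \ge2+\frac{1-\zeta}{W}\,,
\]
where we used $e^{-u}\ge1-u$ and $1\le W\le\sqrt L$.
As $\sigma_{k+1}=2\sigma_k+W^{-1}\sum_xf(x)F^k(x)$, this means that
\[
    \sum_xf(x)F^k(x)\ge(1-\zeta)\sum_xF^k(x)\,.
\]
Both sides are linear in $F^k$, so the same inequality holds for one of the Riesz products $R_0$ that make up $F^k$.
By the definition of $f$, it reads
\[
    \frac1{|B|}\sum_{s\in S}\sum_{b\in B}R_0(b+s)\ge(1-\zeta)\sum_xR_0(x)\,.
\]
Since $|S|\le L|B|$, the product $R(x)=R_0(x+s)$ satisfies \eqref{f:Riesz} for some $s\in S$.
\end{proof}

Now we put the lemmas together.

\begin{proposition}\label{p:model}
Let $A$ and $\zeta$ be as in Lemma \ref{l:X}, and let $B\subseteq A$, $|B|=\omega|A|>0$. Set
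\begin{equation}\label{f:Lm}
    L=\frac{M+K^2\delta}{(1-\zeta)\omega}\,,
    \qquad
    m=\left\lceil\frac{3\sqrt L}{\zeta}\,\log\frac{K}{\zeta\delta}\right\rceil.
\end{equation}
Then \eqref{f:Riesz} holds for a Riesz product $R$ of degree less than $m$.
In particular, if $\Gr=\F_2^n$, then $B$ has density at least $(1-\zeta)/L$ on a coset of a subspace of codimension less than $m$.
\end{proposition}
\begin{proof}
The set $X$ from Lemma \ref{l:X} has $|X-B|\le|X-A|\le L|B|$ and $N/|X|\le K/(\zeta\delta)$, so Lemma \ref{l:Riesz} applies.
In $\F_2^n$ the common kernel of the characters of $R$ has codimension less than $m$, and $R$ is constant on its cosets.
Thus $\sum_{b\in B}R(b)/\sum_xR(x)$ is a weighted mean of the densities of $B$ on these cosets.
\end{proof}

As a by--product we sharpen \cite[Corollary 8]{Sh}, where the codimension is $O(\eps^{-2}\log(\delta^{-1}K)+\eps^{-3})$. This is not needed for Theorem \ref{t:main}.

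\begin{corollary}
Let $A\subseteq\F_2^n$, $|A|=\delta N>0$, $|A-A|=K|A|$ and $100K^2\delta\le\eps<1$.
If $\M^2(A)\le(2-\eps)|A|^2/K$, then $A-A$ contains a subspace $H$ with $\codim(H)\ll\eps^{-1}\log(1/\delta)$.
\end{corollary}
\begin{proof}
Use Proposition \ref{p:model} with $B=A$, $M=2-\eps$ and $\zeta=\eps/10$.
Here $K/\zeta\le1/\delta$, so $m\ll\eps^{-1}\log(1/\delta)$.
On a coset of the resulting subspace $H$ the density of $A$ is at least $(1-\eps/10)^2/(2-0.99\eps)>1/2$.
Therefore $A$ meets $A+h$ for every $h\in H$.
\end{proof}

\section{General case}
\label{sec:general}

In an arbitrary group the common kernel of the characters of $R$ may be trivial, so we replace it by a Bohr set.

\begin{definition}
For $\Gamma\subseteq\FF{\Gr}$ with $|\Gamma|=d\ge1$ and for $\rho>0$, the Bohr set of dimension $d$ and radius $\rho$ is
\[
    \B(\Gamma,\rho)=\{t\in\Gr~:~|\arg\chi(t)|<2\pi\rho\ \mbox{ for all }\chi\in\Gamma\}\,,
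\]
where $\arg$ takes values in $(-\pi,\pi]$.
It is regular if, whenever $|\eta|\le1/(100d)$,
\[
    1-100d|\eta|\le\frac{|\B(\Gamma,(1+\eta)\rho)|}{|\B(\Gamma,\rho)|}\le1+100d|\eta|\,.
\]
\end{definition}

The following two facts are \cite[Lemmas 4.20 and 4.25]{TV}. The second is due to Bourgain \cite{Bourgain}.

\begin{lemma}\label{l:Bohr}
If $|\Gamma|=d\ge1$ and $0<\rho<1$, then $|\B(\Gamma,\rho)|\ge\rho^dN$, and $\B(\Gamma,\rho')$ is regular for some $\rho'\in[\rho,2\rho]$.
\end{lemma}

Here is the general form of Proposition \ref{p:model}.

\begin{proposition}\label{p:general}
Let $\Gr$ be any finite abelian group, and let $A,B,\zeta,L,m$ be as in Proposition \ref{p:model}.
Then there are a regular Bohr set $\B_*$ of dimension $d\le m$ and $z\in\Gr$ such that
\[
    |B\cap(\B_*+z)|\ge\frac{(1-\zeta)^2}{L}\,|\B_*|
    \qquad\mbox{and}\qquad
    |\B_*|\ge\Big(\frac{\zeta}{4\pi d}\Big)^dN\,.
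\]
\end{proposition}
\begin{proof}
Take $R$ from Proposition \ref{p:model}, and let $\Gamma$ be any set of exactly $d=\min\{m,N\}$ characters that contains those of $R$.
By Lemma \ref{l:Bohr}, the set $\B_*=\B(\Gamma,\rho)$ is regular for some $\rho$ with $\zeta/(4\pi m)\le\rho\le\zeta/(2\pi m)$.
The bound for $|\B_*|$ follows from the same lemma if $d=m$, and from $|\B_*|\ge1$ if $d=N$.

Let $t\in\B_*$, so that $|\chi(t)-1|\le\zeta/m$ for all $\chi\in\Gamma$.
Every factor of $R$ is at least $1$ and changes by at most $\zeta/m$ when $x$ is replaced by $x-t$.
Consequently,
\[
    R(x-t)\ge(1-\zeta/m)^mR(x)\ge(1-\zeta)R(x)
    \qquad\mbox{for all }x\in\Gr\,.
\]
Together with \eqref{f:Riesz} this yields
\[
    \sum_zR(z)\,|B\cap(\B_*+z)|
    =\sum_{t\in\B_*}\sum_{b\in B}R(b-t)
    \ge\frac{(1-\zeta)^2}{L}\,|\B_*|\sum_zR(z)\,.
\]
Since $R>0$, the required $z$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
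Assume that $\M^2(A)\le M|A|^2/K$ and apply Proposition \ref{p:general} with $\zeta=1/25$.
We have $M+K^2\delta\le1.01M$, so
\[
    \frac{(1-\zeta)^2}{L}\ge\frac{0.96^3\,\omega}{1.01M}>\frac{7\omega}{8M}\,,
\]
which gives \eqref{f:density}.
Since $L\ll M/\omega$ and $\delta^{-1}K\ge100$, formula \eqref{f:Lm} shows that $d\le m\ll\sqrt{M/\omega}\cdot\log(\delta^{-1}K)$.
Also $\zeta/(4\pi d)=(100\pi d)^{-1}$, and we obtain \eqref{f:dim_size}.
\end{proof}

It remains to justify the remark that the factor $\omega$ in \eqref{f:density} cannot be omitted.

\begin{example}\label{exm:omega}
Let $A$ be a subspace of codimension $7$ in $\F_2^n$, where $n\to\infty$, and let $M=K=1$.
Then $100K^2\delta<1$ and $\M^2(A)\le M|A|^2/K$.
Form $B$ by keeping each element of $A$ independently with a fixed probability $p\in(0,1)$.
A translate $C$ of a Bohr set of dimension at most $n/2$ is an affine subspace with $|C|\ge\sqrt N$, and there are at most $N^n$ such sets $C$.
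By Hoeffding's inequality, each event $|B\cap C|\ge(p+1/n)|C|$ has probability at most $\exp(-2\sqrt N/n^2)=o(N^{-n})$.
So with probability $1-o(1)$ we have $\omega=p+o(1)$, and the density of $B$ on every such $C$ is at most $\omega+o(1)$.
If $p<1/8$, this is less than $1/(8M)$.
\end{example}

Up to a double logarithm, the factor $\log(\delta^{-1}K)$ in \eqref{f:dim_size} is necessary, see \cite[Example 20]{Sh}.
We make no such claim for $\sqrt M$. We expect that almost periodicity \cite{CS}, used in place of Lemma \ref{l:Riesz}, would reduce it at the price of a longer proof.

\begin{problem}
Does Theorem \ref{t:main} hold for $B=A$ with density $\gg1/M$ and $\dim(\B_*)\ll\log(\delta^{-1}K)$, uniformly in $M$?
\end{problem}

\end{document}
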